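# An elementary proof of the discretized Elekes–Rónyai theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raz and Zahl proved that an analytic function $P(x,y)$ that is not of special form expands non-concentrated sets at scale $\delta$, with a gain that does not depend on $P$. We give a short proof of their theorem at full strength. Apart from elementary analysis it uses only the Plünnecke–Ruzsa inequality. No sum-product, projection or incidence theorem is assumed.

## 1. Introduction

Write $\mathcal E_\delta$ for the $\delta$-covering number. An analytic function $P$ on a connected open set $\Omega\subset\mathbb R^2$ is an *analytic special form* if, on each component of $\Omega\setminus\{P_xP_y=0\}$, it equals $h(f(x)+g(y))$ with $f,g,h$ analytic. A *polynomial special form* is $h(f(x)+g(y))$ or $h(f(x)g(y))$ with $f,g,h$ real polynomials.

**Theorem 1** (Raz–Zahl [10, Theorem 1.6]). *For $0<\kappa\le\alpha<1$ there is $\varepsilon=\varepsilon(\alpha,\kappa)>0$ with the following property. Let $P$ be analytic (resp. polynomial) on a connected open set $\Omega\supset[0,1]^2$, and not an analytic (resp. polynomial) special form. Then there is $\eta=\eta(\alpha,\kappa,P)>0$ such that the following holds for all sufficiently small $\delta$. Suppose $A,B\subset[0,1]$ satisfy $\mathcal E_\delta(A),\mathcal E_\delta(B)\ge\delta^{-\alpha}$ and*
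$$\mathcal E_\delta(A\cap J),\ \mathcal E_\delta(B\cap J)\le |J|^\kappa\delta^{-\alpha-\eta}\tag{1}$$
*for all intervals $J$ of length at least $\delta$. Then*
$$\mathcal E_\delta(P(A,B))\ge\delta^{-\alpha-\varepsilon}.$$
*If $P$ is a polynomial, $\eta$ depends only on $\alpha$, $\kappa$ and $\deg P$.*

### Previous work

The proof in [10] counts solutions of $P(x,y)=P(x',y')$ using Shmerkin's nonlinear projection theorem [12], which rests on Bourgain's projection theorem [1]. Degenerate points of $P$ are handled by the Łojasiewicz inequality, stratification of analytic sets and Whitney decompositions. The published version [11] follows the same route through [12] and also treats dense subsets of $A\times B$.

O'Regan, Shmerkin and Wang [7] have since simplified the proof of Bourgain's theorem. The simplest complete proof of Theorem 1 that I know of is therefore the chain [7], [12], [10].

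Much better exponents are known for related statements. Pham [9] and Li, Pham, Pham and Shen [6] bound the Hausdorff dimension of $P(A,B)$; for example, [6] obtains $4\alpha/3$ when $\alpha\le2/3$. Demeter and O'Regan [2] treat $x(x+y)$. These works use Fourier integral operators or incidence estimates. We do not compete with their exponents.

### What is new

The contribution is the proof, which has three parts.

- **Section 2** proves the sum-product input from scratch: if $W+tW$ is small for a non-concentrated set of $t$, then $W$ resembles an interval. The outline follows Edgar–Miller [3] and [7], but one application of Cramer's rule replaces their inductive elimination of variables.
- **Section 3** replaces the nonlinear projection theorem. If $P(A,B)$ is small, then $U+\lambda V$ is small for typical short pieces $U$ of $A$ and $V$ of $B$, where $\lambda=P_y/P_x$. Going around the four corners of a rectangle shows that $U+tU$ is small for
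$$t=\frac{\lambda(a,b)\,\lambda(a',b')}{\lambda(a',b)\,\lambda(a,b')}.$$
When $P$ is not special, $t$ varies with $b$, so Section 2 applies.
- **Section 4** replaces the real analytic geometry by one divided difference.

The proof gives $\varepsilon\ge c(\kappa)(1-\alpha)^2$ and, for polynomials, $\eta=\kappa\varepsilon/(24\deg P)$. Passing to uniform subsets and linearizing between scales $r$ and $r^2$ are standard devices; see [1, 5, 12]. The differential criterion for special forms is classical [4], and the appendix proves it for completeness.

Section 5 is not needed for Theorem 1. It shows that adding the Balog–Szemerédi–Gowers theorem yields the dense-subset and Hausdorff dimension versions.

### Conventions

We write $|S|$ for Lebesgue measure. An *$r$-cell* is an interval $[ir,(i+1)r)$ with $i\in\mathbb Z$, and an *$r$-square* is a product of two $r$-cells. An *elementary set* is a nonempty finite union of bounded intervals of positive length.

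A probability measure $\nu$ is *$(\kappa,K)$-Frostman* if $\nu(J)\le K|J|^\kappa$ for all intervals $J$. A set is $(\kappa,K)$-Frostman if its normalized Lebesgue measure is.

Given $K\ge2$, we write $X\lesssim Y$ if $X\le K^CY$ with $C$ **depending only on $\kappa$**. Each use of this notation may enlarge $C$. The length of every chain of uses is bounded in terms of $\kappa$.

The Plünnecke–Ruzsa inequality (see [8] for a short proof) says that if finite nonempty sets in an abelian group satisfy $\#(W+Z)\le L\,\#W$, then the iterated sumsets satisfy $\#(pZ-qZ)\le L^{p+q}\,\#W$. Take $Z=\bigcup Z_i$, intersect with $h\mathbb Z$ and let $h\to0$. For elementary sets this gives
$$|W+Z_i|\le L|W|\ \ (1\le i\le k)\quad\Longrightarrow\quad|\pm Z_1\pm\dots\pm Z_k|\le(kL)^k|W|.\tag{PR}$$

From now on $tW$ denotes the dilate $\{tw:w\in W\}$. Write
$$U\sim V\quad\text{if}\quad|U+V|\lesssim\min(|U|,|V|).$$
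This relation is symmetric and is preserved when both sets are dilated by the same factor. It is transitive by (PR) with $k=2$.

## 2. Sets with many small sumsets $W+tW$

The first lemma is a version of [7, Theorem 1.1].

**Lemma 2.** *For $0<\sigma\le1$ there is $N=N(\sigma)$ with the following property. If a compact set $T\subset[1,2]$ supports a $(\sigma,1)$-Frostman measure $\nu$, then every $x\in[0,1]$ is a sum of at most $N$ terms $\pm t_1\cdots t_k$, with $0\le k\le N$ and $t_i\in T$.*

*Proof.* Let $d=\lceil8/\sigma\rceil$. We first find $v_1,\dots,v_d\in[0,2^d]$ such that
$$v_1T+\dots+v_dT+\mathbb Z=\mathbb R.\tag{2}$$
Choose the $v_j$ independently and uniformly, and put $\hat\nu(\xi)=\int e^{-2\pi i\xi t}\,d\nu(t)$. For an integer $k\ne0$ let $R=2^d|k|$. Splitting the integral at $|t-t'|=R^{-1/2}$ gives
$$\mathbb E|\hat\nu(kv_j)|^2\le\iint\min\Big(1,\frac1{R|t-t'|}\Big)\,d\nu(t)\,d\nu(t')\le(2R^{-1/2})^\sigma+R^{-1/2}\le4R^{-\sigma/2}.$$
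So $\mathbb E|\hat\nu(kv_j)|\le2R^{-\sigma/4}$, and by independence
$$\mathbb E\sum_{k\ne0}\prod_{j=1}^d|\hat\nu(kv_j)|\le\sum_{k\ne0}2^d(2^d|k|)^{-2}<1.$$
Fix $v_1,\dots,v_d$ for which this sum is less than $1$. The numbers $\prod_j\hat\nu(kv_j)$ are the Fourier coefficients of the image of $\nu^d$ under $(t_j)\mapsto\sum v_jt_j\bmod1$. That measure therefore has an everywhere positive continuous density. It is supported on the compact image of $T^d$, and (2) follows.

Now apply (2) to the numbers $(2d+1)v_i$ themselves:
$$(2d+1)v_i=\sum_jt_{ij}v_j+m_i,\qquad t_{ij}\in T,\quad m_i\in\mathbb Z.$$
This says $Mv=m$, where $M=(2d+1)\mathrm{Id}-(t_{ij})$. The eigenvalues of $(t_{ij})$ have modulus at most $2d$, so $q=\det M$ satisfies $|q|\ge1$. The integers $m_i$ are bounded in terms of $d$. By Cramer's rule, $q$ and each $qv_j$ are integer polynomials in the $t_{ij}$, with degree and coefficients bounded in terms of $d$.

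Given $x\in[0,1]$, use (2) once more to write $x/q=\sum v_jt_j+m_0$. The integer $m_0$ is also bounded in terms of $d$. Expanding
$$x=\sum_j(qv_j)t_j+qm_0$$
proves the lemma. ∎

**Proposition 3.** *Let $W$ be elementary. Let $T\ni1$ be a compact set supporting a $(\kappa,K)$-Frostman measure $\nu$, and suppose $|W+tW|\le K|W|$ for all $t\in T$. Then some interval $J$ of length $|W|$ satisfies $|W\cap J|\gtrsim|W|$.*

*Proof.* Dilate so that $|W|=1$. Call $t$ *good* if $|W+tW|\lesssim1$. Since $|t|\le|W+tW|$, good numbers satisfy $|t|\lesssim1$, and $T\subset[-K,K]$. As $1$ is good, (PR) gives two rules.

- A signed sum of boundedly many good numbers is good, because $W+(\sum\pm t_i)W\subset W+\sum\pm t_iW$.
- If $t,u$ are good and $|u|\gtrsim1$, then $t/u$ is good, because $|W+(t/u)W|=|u|^{-1}|uW+tW|$. Hence $tu=t/(1/u)$ is good too.

*Every number in $[0,1]$ is good.* As in [7], choose $I=[t_0,t_1]$ maximizing $\nu(I)/|I|^{\kappa/2}$. The maximum exists because $T$ is compact and the ratio is continuous and tends to $0$ with $|I|$. The endpoints lie in $T$, since otherwise we could shrink $I$. Comparison with $[-K,K]$ gives
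$$(2K)^{-\kappa/2}\le\nu(I)/|I|^{\kappa/2}\le K|I|^{\kappa/2},$$
so $t_1-t_0\gtrsim1$. By the two rules, the set
$$T'=\Big\{\frac{t+t_1-2t_0}{t_1-t_0}:t\in T\cap I\Big\}\subset[1,2]$$
consists of good numbers. By maximality of $I$, the rescaled and normalized restriction of $\nu$ to $I$ is a $(\kappa/2,1)$-Frostman measure on $T'$. Lemma 2 and the two rules now prove the claim.

*Averaging.* We finish as in the proof of Marstrand's projection theorem. Let $X,Y,Y'$ be independent and uniform in $W$. The density of $X+tY$ is $\varphi(z)=\mathbb P(z-tY'\in W)$. For every $t\in[0,1]$, Cauchy–Schwarz gives
$$1\lesssim\frac1{|W+tW|}\le\int\varphi^2=\mathbb E\,\varphi(X+tY)=\mathbb P\big(X+t(Y-Y')\in W\big).$$
Now take $t$ uniform in $[0,1]$, and let $\theta=\max_{|J|=1}|W\cap J|$. The event $|Y-Y'|\le1$ has probability at most $2\theta$. Given $X,Y,Y'$ with $|Y-Y'|>1$, the point $X+t(Y-Y')$ is uniform in an interval of length greater than $1$, so it lies in $W$ with probability at most $2\theta$. Hence $4\theta\gtrsim1$. ∎

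## 3. The nondegenerate case

Put
$$\lambda=P_y/P_x,\qquad\Theta=\partial_x\partial_y\log|\lambda|.$$

**Proposition 4.** *Let $0<\kappa\le\alpha<1$, and let $n\ge5/(\kappa(1-\alpha))$ and $1/\Delta\ge2$ be integers. Put $\delta=\Delta^n$ and let $K\ge(2\log_2(2/\Delta))^n$. Let $P$ be smooth on an axis-parallel rectangle $Q\subset[0,1]^2$, with first and second partial derivatives bounded by $K$ and*
$$|P_x|,\ |P_y|,\ |\Theta|\ge1/K\quad\text{on }Q.$$
*Let $A,B$ be $(\kappa,K)$-Frostman unions of $\delta$-cells with $A\times B\subset Q$ and*
$$|A|,|B|\ge\delta^{1-\alpha}/K,\qquad|P(A,B)|\le K\delta^{1-\alpha}.$$
*Then $K^{C_0n}\ge1/\Delta$, where $C_0=C_0(\kappa)\ge1$.*

*Proof.* Note first that $|A|\le K|P(A,B)|\lesssim\delta^{1-\alpha}$.

**Step 1: make the sets uniform.** The cells of lengths $1,\Delta,\dots,\Delta^n$ form a tree. We may assume that, for each $j$, all $\Delta^{j-1}$-cells meeting $A$ have the same number $N_j$ of children meeting $A$.

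To arrange this, take $j=n,\dots,1$ in turn. Sort the $\Delta^{j-1}$-cells by the range $[2^i,2^{i+1})$ containing their number of children. Keep the class carrying the most measure, and trim each of its cells to exactly $2^i$ children. Each round loses a factor of at most $2\log_2(2/\Delta)$, so at least $1/K$ of $A$ survives.

Do the same for $B$. The hypotheses persist with $K^2$ in place of $K$, and we rename $K^2$ as $K$.

**Step 2: linearize.** Fix $3\le j\le n-1$ and put $r=\Delta^{j-1}$, $s=\Delta^{j+1}$. Then $r^2\le s$. Let $A_s$ be the union of the $s$-cells meeting $A$. For $a\in A$, let $U_a$ be the part of $A_s$ in the $r$-cell containing $a$. Define $B_s$ and $V_b$ likewise. By uniformity, $u=|U_a|$ and $v=|V_b|$ do not depend on $a$ and $b$. We claim that for independent uniform $a\in A$ and $b\in B$,
$$\mathbb E\,|U_a+\lambda(a,b)V_b|\lesssim\min(u,v).\tag{3}$$

Let $S$ be the closed $4Ks$-neighbourhood of $P(A,B)$. Take a maximal $5Ks$-separated subset of $P(A,B)$, with $M$ points, so that $|S|\lesssim Ms$. Let $z=P(a,b)$ be one of these points. The part of $A$ in the $s$-cell of $a$ has measure $s|A|/|A_s|$. Its image under $P(\cdot,b)$ has at least $1/K$ times that measure and lies within $Ks$ of $z$. These $M$ images are disjoint, so $Ms|A|/|A_s|\lesssim|P(A,B)|\lesssim|A|$. Thus
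$$|S|\lesssim|A_s|,\qquad\text{and symmetrically}\qquad|S|\lesssim|B_s|.\tag{4}$$

Every point of $U_a\times V_b$ shares an $s$-square with a point of $A\times B$. At the latter point, $P$ differs from its first-order Taylor polynomial at $(a,b)$ by at most $2Kr^2\le2Ks$. So this polynomial maps $U_a\times V_b$ into $S$, and to within $2Kr$ of $P(a,b)$. Hence
$$|U_a+\lambda(a,b)V_b|\le K\,\big|\{z\in S:|z-P(a,b)|\le2Kr\}\big|.$$
For fixed $z$ and $b$, the condition $|z-P(a,b)|\le2Kr$ confines $a$ to $\lesssim1$ cells of length $r$, each of probability at most $u/|A_s|$. By Fubini and (4), the mean of the right side is $\lesssim|S|u/|A_s|\lesssim u$. Fixing $z$ and $a$ instead gives the bound $v$. This proves (3).

**Step 3: go around a rectangle.** By Markov's inequality, for at least half of all $a\in A$ the bound (3) holds with the mean taken over $b$ alone. Since $A$ is Frostman, two such points $a,a'$ satisfy $|a-a'|\gtrsim1$. Markov's inequality again gives a compact $B'\subset B$ with $|B'|\ge|B|/2$ such that
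$$U_a\sim\lambda(a,b)V_b\quad\text{and}\quad U_{a'}\sim\lambda(a',b)V_b\qquad(b\in B').$$
Put $\tau(b)=\lambda(a,b)/\lambda(a',b)$. Dilation and transitivity give $U_a\sim\tau(b)U_{a'}$ for all $b\in B'$. Fix $b'\in B'$ and put $t(b)=\tau(b)/\tau(b')$. Then
$$U_a\sim\tau(b)U_{a'}=t(b)\,\tau(b')U_{a'}\sim t(b)U_a\qquad(b\in B').$$

On the whole vertical side of $Q$ we have $t\gtrsim1$. Since $\Theta$ has constant sign, we also have
$$\Big|\frac d{db}\log t(b)\Big|=\Big|\int_{a'}^a\Theta(x,b)\,dx\Big|\ge\frac{|a-a'|}K\gtrsim1.$$
So $t$ is monotone with $|dt/db|\gtrsim1$. It therefore maps the uniform measure on $B'$ to a $(\kappa,K^C)$-Frostman measure on the compact set $t(B')$, which contains $t(b')=1$. Proposition 3, with a power of $K$ in place of $K$, gives an interval $J$ with
$$|J|=u,\qquad|U_a\cap J|\gtrsim u.\tag{5}$$

**Step 4: compare the scales.** The interval $J$ meets at most $2+u\Delta^{-j}$ cells of length $\Delta^j$. In each of them, $U_a$ has measure $0$ or $u/N_j=N_{j+1}\Delta^{j+1}$. So (5) gives $1\lesssim2/N_j+\Delta N_{j+1}$. Thus there is $L=K^C$ such that
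$$N_j\le L\quad\text{or}\quad N_{j+1}\ge\frac1{L\Delta}\qquad(3\le j\le n-1).$$
In words, substantial branching at one level forces almost full branching at the next.

If $L^2\ge1/\Delta$ we are done. Otherwise the second alternative implies $N_{j+1}>L$, so it propagates to all later levels. Hence there is $k\in\{3,\dots,n\}$ with
$$N_j\le L\quad(3\le j<k),\qquad N_j\ge1/(L\Delta)\quad(k<j\le n).$$

If $\kappa(k-1)\ge3$, apply the Frostman condition to a $\Delta^{k-1}$-cell meeting $A$:
$$\Delta^2L^{-n}\le(N_1\cdots N_{k-1})^{-1}\le K\Delta^{\kappa(k-1)}\le K\Delta^3.$$
If $\kappa(k-1)<3$, then $k+1\le5/\kappa\le n(1-\alpha)$, and so
$$\Delta^kL^{-n}\le\Delta^nN_{k+1}\cdots N_n\le|A|\lesssim\Delta^{n(1-\alpha)}\le\Delta^{k+1}.$$
In both cases $1/\Delta\lesssim L^n$, as required. ∎

## 4. Proof of Theorem 1

Put $n=\lceil5/(\kappa(1-\alpha))\rceil$ and $\varepsilon=1/(4C_0n^2)$. These do not depend on $P$. In this section, constants $c>0$ and $O(\cdot)$ may depend on $P,\alpha,\kappa$, but not on $\delta$.

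**Choice of $\eta$.** The function
$$F=(P_xP_y)^3\,\Theta=P_xP_y\big[P_x^2(P_yP_{xyy}-P_{xy}P_{yy})-P_y^2(P_xP_{xxy}-P_{xx}P_{xy})\big]\tag{6}$$
is analytic on $\Omega$. Since $P$ is not special, $F\not\equiv0$ (see the appendix). So at each point some derivative of $F$, possibly of order zero, is nonzero.

By compactness there are $m\ge1$ and $c_0>0$ such that, on each axis-parallel square of side $c_0$ in $[0,1]^2$, some derivative $\partial_x^i\partial_y^jF$ with $i+j\le m$ has modulus at least $c_0$ throughout. If $P$ is a polynomial we can take $m=6\deg P\ge\deg F$. Put
$$\eta=\frac{\kappa\varepsilon}{4m}.$$

**Discretization.** Suppose the conclusion fails for some very small $\delta$. Changing $\delta$ by a factor of at most $2$, assume $\delta=\Delta^n$ with $1/\Delta$ an integer. Replace $A$ and $B$ by the unions of the $\delta$-cells in $[0,1)$ that meet them. Since $P$ is Lipschitz on $[0,1]^2$,
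$$|A|,|B|\ge c\delta^{1-\alpha},\qquad|P(A,B)|=O(\delta^{1-\alpha-\varepsilon}).$$
By (1), both sets are $(\kappa,O(\delta^{-\eta}))$-Frostman. For intervals shorter than $\delta$, use $|J|\le|J|^\kappa\delta^{1-\alpha}$.

**Finding a good rectangle.** Partition $[0,1)$ into *blocks*: intervals made of $\delta$-cells, with lengths between $\delta^\varepsilon$ and $3\delta^\varepsilon$. Call a point of $A$ *heavy* if its block contains at least a proportion $\delta^\varepsilon/2$ of $A$. At least half of $A$ is heavy. So the heavy points in some interval of length $c_0$ make up a proportion at least $c$ of $A$.

Let $\rho=\delta^{\varepsilon/(2m)}$. An interval of length $2\rho$ contains only a proportion $O(\delta^{-\eta}\rho^\kappa)=O(\delta^\eta)$ of $A$. We can therefore greedily choose $\rho$-separated heavy points $a_0,\dots,a_m$ in one interval of length $c_0$. Choose $b_0,\dots,b_m\in B$ in the same way.

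Take $i,j$ as above for a square of side $c_0$ containing this grid. The mean value theorem for divided differences, applied once in each variable, gives a point $\xi$ of the square with
$$\sum_{k=0}^i\sum_{l=0}^j\frac{F(a_k,b_l)}{\prod_{k'\le i,\,k'\ne k}(a_k-a_{k'})\ \prod_{l'\le j,\,l'\ne l}(b_l-b_{l'})}=\frac{\partial_x^i\partial_y^jF(\xi)}{i!\,j!}.$$
Every denominator on the left has modulus at least $\rho^m=\delta^{\varepsilon/2}$. Hence $|F(a_k,b_l)|\ge c\delta^{\varepsilon/2}$ for some $k,l$.

Let $Q$ be the product of the blocks containing $a_k$ and $b_l$. On $Q$ the function $F$ varies by $O(\delta^\varepsilon)$, so $|F|\ge\delta^\varepsilon$ there. The derivatives of $P$ in (6) are bounded, so $|P_x|,|P_y|,|\Theta|\ge c\delta^\varepsilon$ on $Q$.

**Conclusion.** By heaviness, the parts of $A$ and $B$ in these two blocks have measure at least $c\delta^{1-\alpha+\varepsilon}$ and are $(\kappa,O(\delta^{-\eta-\varepsilon}))$-Frostman. For small $\delta$, Proposition 4 applies to them with $K=\delta^{-3\varepsilon}$. It gives
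$$\Delta^{-1}\le K^{C_0n}=\Delta^{-3/4},$$
a contradiction. ∎

## 5. Supplement: dense subsets and Hausdorff dimension

Only this section uses the Balog–Szemerédi–Gowers theorem [13, Theorem 2.29]. Let $X,Y\subset\mathbb Z$ be finite, let $L\ge2$, and let $\Gamma\subset X\times Y$ have density at least $1/L$. Suppose $x+y$ takes at most $L(\#X\#Y)^{1/2}$ values on $\Gamma$. The theorem gives $X'\subset X$ and $Y'\subset Y$ of density at least $L^{-C}$ with $\#(X'+Y')\le L^C(\#X\#Y)^{1/2}$, where $C$ is absolute.

**Proposition 5.** *Proposition 4 remains true, with a larger $C_0$, if $P(A,B)$ is replaced by $P(G)$, where $G\subset A\times B$ is a union of $\delta$-squares with $|G|\ge|A||B|/K$.*

*Proof.* A horizontal slice of $G$ shows that $|A|\lesssim\delta^{1-\alpha}$. We modify Steps 1–3 to obtain (5). Step 4 is unchanged.

*Step 1.* Before making $A$ uniform, discard the cells of $A$ over which $G$ has density less than $1/(2K)$. Then treat $B$ similarly, relative to the new $A$ and with threshold $1/(4K)$. The hypotheses persist with a power of $K$, which we rename $K$.

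*Step 2.* Delete from $G$ the $s$-squares in which its density relative to $A\times B$ is less than $1/(2K)$. At least half of $G$ remains. Define $S$ using $P(G)$. Each remaining $s$-square contains a horizontal and a vertical slice of $G$ of relative density $\gtrsim1$. Using these slices in the packing argument proves (4).

Let $\Gamma_{ab}$ be the union of the remaining $s$-squares in $U_a\times V_b$. Uniformity and the proof of (3) give
$$\mathbb E|\Gamma_{ab}|\gtrsim uv,\qquad\mathbb E\,\big|\{x+\lambda(a,b)y:(x,y)\in\Gamma_{ab}\}\big|\lesssim\min(u,v).$$
By Markov's inequality, both bounds hold without the expectation for a proportion $\gtrsim1$ of pairs $(a,b)$. Slicing such a $\Gamma_{ab}$ shows that $u\lesssim v\lesssim u$.

For each such pair, apply Balog–Szemerédi–Gowers to sufficiently fine dyadic cells contained in $U_a$ and in $\lambda(a,b)V_b$. This gives elementary subsets $U_{ab}\subset U_a$ and $V_{ab}\subset V_b$ of density $\gtrsim1$ with $U_{ab}\sim\lambda(a,b)V_{ab}$. There are countably many possible choices of cells, so we may choose measurably. For other pairs, let both sets be empty.

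*Step 3.* Choose $x$ uniformly in $U_a$ and $y$ uniformly in $V_b$. Join $(a,x)$ to $(b,y)$ when $x\in U_{ab}$ and $y\in V_{ab}$. This bipartite graph has density $\gtrsim1$. By Cauchy–Schwarz twice, its density of 4-cycles is also $\gtrsim1$:
$$\mathbb E\,|U_{ab}\cap U_{ab'}|\,|U_{a'b}\cap U_{a'b'}|\,|V_{ab}\cap V_{a'b}|\,|V_{ab'}\cap V_{a'b'}|\gtrsim u^2v^2.$$
By the Frostman condition, pairs with $|a-a'|<K^{-C}$ contribute at most half of this when $C$ is large. So we can fix $a,a',b'$ with $|a-a'|\gtrsim1$, and a compact $B'\subset B$ with $|B'|\gtrsim|B|$, such that all four intersections have density $\gtrsim1$ for $b\in B'$. This remains true when we add $b'$ to $B'$.

Each of these sets $Z=U_{ab},V_{ab},\dots$ satisfies $Z\sim Z$, by transitivity. If two of them, $Z$ and $Z'$, have an intersection of density $\gtrsim1$ in both, then $Z\sim Z\cap Z'\sim Z'$. Hence for $b\in B'$,
$$U_{ab'}\sim U_{ab}\sim\lambda(a,b)V_{ab}\sim\lambda(a,b)V_{a'b}\sim\tau(b)U_{a'b}\sim\tau(b)U_{a'b'}.$$
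As before, $U_{ab'}\sim t(b)U_{ab'}$. Proposition 3 applied to $U_{ab'}\subset U_a$ gives (5), after enlarging the interval to length $u$. ∎

The following recovers [11, Theorems 1.18 and 1.20]. Part (b) is also [10, Theorem 1.8].

**Corollary 6.** *Let $P$ be as in Theorem 1.*

*(a) There are $\varepsilon,\eta>0$, with the same dependencies as in Theorem 1, such that the following holds for small $\delta$. If $A,B\subset[0,1]$ satisfy (1) and $G\subset A\times B$ has $\mathcal E_\delta(G)\ge\delta^{-2\alpha+\eta}$, then $\mathcal E_\delta(P(G))\ge\delta^{-\alpha-\varepsilon}$.*

*(b) There is $\varepsilon=\varepsilon(\alpha)>0$ such that $\dim P(A,B)\ge\alpha+\varepsilon$ for all Borel sets $A,B\subset[0,1]$ of Hausdorff dimension at least $\alpha$.*

*Proof.* Define $n,\varepsilon,m$ as in Section 4, with the new $C_0$. In (b), take $\kappa=\alpha/2$.

(a) Suppose the conclusion fails, and discretize as in Section 4. Now $A$ and $B$ have measure at least $c\delta^{1-\alpha+2\eta}$ and are $(\kappa,O(\delta^{-3\eta}))$-Frostman. Call a product of blocks heavy if it contains at least a proportion $\delta^{2\varepsilon}/2$ of $G$. In some square of side $c_0$, the part $G^*$ of $G$ in heavy products has density $p\ge c\delta^{3\eta}$ in $A\times B$.

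Choose $a_0,\dots,a_m\in A$ and $b_0,\dots,b_m\in B$ independently and uniformly. By Jensen's inequality twice, the whole grid lies in $G^*$ with probability at least $p^{(m+1)^2}$. It fails to be $\rho$-separated with probability $O(\delta^{-3\eta}\rho^\kappa)$. If $\eta$ is small in terms of $\kappa,\varepsilon,m$, then $G^*$ therefore contains a $\rho$-separated grid. The divided difference gives a heavy product on which $|F|\ge\delta^\varepsilon$. There Proposition 5 with $K=\delta^{-3\varepsilon}$ gives a contradiction.

(b) Fix $\beta\in(\alpha/2,\alpha)$. Frostman's lemma gives $(\beta,O(1))$-Frostman measures $\mu,\nu$ on compact subsets of $A,B$. Their supports are infinite, so the nonzero analytic function $F$ is nonzero at some point of the product of the supports. Restrict and normalize the measures near that point, so that we work in a fixed rectangle where $|F|\ge c$.

Suppose $\dim P(A,B)<\beta+\varepsilon$. For any $k_0\ge2$, cover $P(A,B)$ by cells of lengths $\delta_k=2^{-nk}$ with $k\ge k_0$, using at most $\delta_k^{-\beta-\varepsilon}$ cells of each length. For some $k$, the union $Z$ of the cells of length $\delta=\delta_k$ satisfies $(\mu\times\nu)(P^{-1}Z)\ge k^{-2}$.

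For each of $\mu$ and $\nu$, discard the $\delta$-cells of mass below $\delta^2$ and sort the rest into $O(k)$ dyadic classes by mass. Some pair of classes $A_1,B_1$ satisfies
$$(\mu\times\nu)\big(P^{-1}Z\cap(A_1\times B_1)\big)\ge ck^{-4}.$$
Then $A_1$ and $B_1$ are $(\kappa,O(k^4))$-Frostman and have Lebesgue measure at least $ck^{-4}\delta^{1-\beta}$. The union $G$ of the $\delta$-squares of $A_1\times B_1$ meeting $P^{-1}Z$ has density at least $ck^{-4}$, and $|P(G)|=O(\delta^{1-\beta-\varepsilon})$.

For large $k_0$ this contradicts Proposition 5, with $\beta$ in place of $\alpha$ and $K=\delta^{-3\varepsilon}$. So $\dim P(A,B)\ge\beta+\varepsilon$. Let $\beta\to\alpha$. ∎

## Appendix: if $F\equiv0$, then $P$ is a special form

If $P_xP_y\equiv0$, the analytic condition is vacuous, and a polynomial $P$ depends on only one variable and is special. Otherwise let $\Omega'$ be a component of $\Omega\setminus\{P_xP_y=0\}$. On it, $\Theta=0$.

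**Analytic case.** Suppose $\varphi,w$ are analytic on $\Omega'$, with $\nabla w$ nowhere zero and $d\varphi\wedge dw=0$. Then $\varphi=h\circ w$ for one analytic function $h$ on the interval $w(\Omega')$. Locally this is the implicit function theorem. The maximal analytic continuation of the local $h$ along $\mathbb R$ is locally independent of the base point, so it is the same throughout $\Omega'$.

Apply this fact with $w=x$ and $w=y$ to the two partial derivatives of $\log|\lambda|$. It shows that $\log|\lambda|$ is a function of $x$ plus a function of $y$. So $\lambda=g'(y)/f'(x)$ for analytic $f,g$ with nonvanishing derivatives. Then $dP\wedge d(f+g)=0$, and the same fact gives $P=h(f(x)+g(y))$.

**Polynomial case.** Let $d=\deg P$ and work on a small rectangle in $\Omega'$. Since $\lambda$ is rational, so are $f'$ and $g'$. Put $D=f'(x)^{-1}\partial_x$ and
$$P_k=h^{(k)}(f+g)=D^kP=\big(g'(y)^{-1}\partial_y\big)^kP.$$
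The last two expressions lie in $\mathbb R(x)[y]$ and $\mathbb R(y)[x]$ respectively. So $P_k$ is a polynomial, and the last expression shows that its $x$-degree is at most $d$.

Multiplying $f$ and $g$ by a common constant, assume $1/f'(x)=x^\ell(1+o(1))$ as $x\to\infty$, with $\ell\in\mathbb Z$. On the span of the $P_k$, the operator $D$ kills polynomials of $x$-degree $0$. It changes a leading term $p(y)x^i$ with $i\ge1$ into $ip(y)x^{i+\ell-1}$. The degrees stay bounded, so $\ell\le1$.

If $\ell\le0$, then $P_{d+1}=0$, so $h$ is a polynomial of some degree $k\ge1$. The polynomial $P_{k-1}$ is a nonconstant affine function of $f(x)+g(y)$. Hence $f$ and $g$ are polynomials, and $P$ has the additive form.

If $\ell=1$, then $D-i$ kills leading terms of $x$-degree $i$, so $D(D-1)\cdots(D-d)P=0$. Solving this differential equation gives $h(z)=\sum_{i=0}^dc_ie^{iz}$. By the Vandermonde determinant, each $c_ie^{i(f+g)}$ is a linear combination of the $P_k$. So $(e^f)^i$ and $(e^g)^i$ are polynomials for every index $i\ge1$ with $c_i\ne0$.

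Let $q$ be the greatest common divisor of these indices. By Bézout's identity $e^{qf}$ is a rational function. A positive power of it is a polynomial, so it is itself a polynomial. The same holds for $e^{qg}$. Thus $P=\sum_{c_i\neq0}c_i\,(e^{qf}e^{qg})^{i/q}$ has the multiplicative form. ∎
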